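# Signaling Design with Noise: Competition Sets Fees, Not Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Profit-seeking schools sell job candidates a mapping from wasteful effort to market signals. With two types and deterministic monitoring, Camboni, Niu, Pai and Vohra (2025) find that competition forces costly separation, and they expect noise to leave this conclusion intact. We allow stochastic monitoring and any finite number of types, and reach a different answer. Call an equilibrium robust if a deviating school gains almost nothing, whichever forward-induction equilibrium follows. When all workers are productive, the limits of robust equilibria are exactly the zero-fee, least-effort implementations of the monotone mean-preserving contractions of productivity. Competition therefore determines fees, and effort given information, but leaves information unrestricted. Every constrained Pareto efficient payoff vector is such a limit, including the first best with all surplus going to students. Deterministic policies cannot support an outcome if some type prefers separation to it. When some workers are unproductive, robust competition remains wasteful.

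## 1. Introduction

In Spence (1973), able workers burn resources to set themselves apart. A grading policy that revealed less would save those resources. The standard objection is that such a policy cannot survive in a market. If strong and weak candidates share a credential, a rival can offer a slightly harder one that attracts only the strong. Since Rothschild and Stiglitz (1976) and Riley (1979), this cream-skimming argument has tied competition to separation. Must a market for credentials then produce an arms race?

Camboni, Niu, Pai and Vohra (2025), henceforth CNPV, pose this question in a game where schools commit to fees and monitoring policies. With two types and deterministic monitoring, they find that a monopolist is efficient and keeps the surplus. Competitors instead induce wasteful effort, and least-cost separation, the *Riley outcome*, is focal. CNPV leave open the refinement needed for stochastic monitoring and the characterization of equilibria with more types. They argue that noise and menus would not change the inefficiency of competition.

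We analyze the game with all three features. We first extend the D1 criterion to stochastic monitoring and prove that refined equilibria exist (Theorem 1). We then show that CNPV's solution concept loses its force once schools can use noise and menus. Competition can sustain any feasible outcome that pays the weakest student at least her productivity, including exactly efficient ones (Proposition 2).

That result punishes a deviating school by selecting a bad continuation equilibrium for it. Our main results remove this freedom. We require that a deviator gain at most $\varepsilon$ in *every* refined continuation, and we let $\varepsilon$ vanish. Fees then go to zero, and students exert the least effort compatible with their wages. When all workers are productive, these are the only restrictions. The wage profile can be any monotone one that some disclosure policy generates, from full revelation to full pooling (Theorems 2 and 3). The equilibrium policies charge a single fee of zero, and every message is sent on the equilibrium path.

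The construction works as follows. Besides its regular courses, a school offers a ladder of exams, each awarding its own honor for a given effort. If employers took these honors at face value, students would climb the ladder and separate. But the school also awards the same honors at random to a few weak students who choose a particular option. While they do so, the honors are worthless. The option is worth choosing only if students' payoffs are close to the intended ones. A rival who moves those payoffs ends the jamming, and forward induction makes the honors credible. Each student can then earn nearly her productivity without paying a fee, so the rival has nothing to sell.

Three lessons follow. First, when all workers are productive, a second welfare theorem holds: every constrained efficient payoff vector is a limit of robust competitive equilibria. Second, noise is indispensable for any outcome that leaves some type below its Riley payoff. Third, robust competition is necessarily wasteful precisely when signaling has social value, that is, when some workers should not be hired.

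### 1.1. Related Literature

The game is that of CNPV. Our refinement builds on Banks and Sobel (1987), Cho and Kreps (1987) and Cho and Sobel (1990). Perturbing beliefs with a vanishing mass of good types comes from competitive models of adverse selection (Dubey and Geanakoplos, 2002; Azevedo and Gottlieb, 2017). Our notion of stability adapts Dilmé (2024). That noise can make an informative action worthless goes back to Bagwell (1995).

Wilson (1977), Miyazaki (1977), Riley (1979) and Netzer and Scheuer (2014) discipline cream-skimming by letting firms react to a deviation. Picard (2014) does so with contracts whose payouts adjust to the pool. These approaches deliver either separation or cross-subsidies that benefit the best type. Our schools never react, and the best type may do worse than under separation. Our unused ladders resemble the latent contracts of Attar, Mariotti and Salanié (2011), although competition here is exclusive. Proposition 2 is in the spirit of Yamashita's (2010) folk theorem. Asking that deviations fail in all continuations follows Han's (2007) strong robustness.

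The set of feasible wage profiles is studied by Saeedi and Shourideh (2020) and Doval and Smolin (2024); see also Kleiner, Moldovanu and Strack (2021). Whitmeyer (2026) asks which classification of costly actions a single designer should choose. We ask which ones survive competition.

## 2. Model

**Students.** A unit mass of students have private types $k\in\{1,\dots,K\}$, with $K\ge2$. Type $k$ has population share $\lambda_k>0$ and productivity $\theta_k$, where $\theta_1<\dots<\theta_K$ and $\theta_K>0$. Write $v_k=\max\{\theta_k,0\}$. The *sorting* case is $\theta_1\ge0$, and the *screening* case is $\theta_1<0$.

Effort $e\ge 0$ is unproductive and costs $c_k(e)$. Each $c_k$ is continuous, strictly increasing and unbounded, with $c_k(0)=0$. For $k\ge2$, the difference $D_k=c_{k-1}-c_k$ is strictly increasing.

**Schools.** There are $n$ schools. A *policy* is a finite nonempty list of options. Option $a$ requires effort $e_a\geq 0$, charges a fee $f_a\ge0$, and draws a message from a finite lottery $M_a$. Options of one school may share messages, but different schools have different messages. Schools maximize fee revenue.

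A policy is *simple* if its options have a common fee and distinct efforts, one of which is zero. A simple policy is thus an attendance fee and a step function from effort to lotteries. Other policies are *menus*. A policy is *deterministic* if each option sends its own message for sure.

**Firms.** Firms observe only the message. They pay expected productivity when it is positive, and otherwise do not hire.

**Timing and payoffs.** Schools simultaneously commit to policies. Each student then takes one option, messages are drawn, and wages are paid. A student's payoff is her wage less her fee and effort cost. Attending no school is an option with zero effort, fee and wage.

### 2.1. Equilibrium

Fix the policies. A *behavior* $\nu$ gives the mass $\nu(k,a)$ of type $k$ taking option $a$, with $\sum_a\nu(k,a)=\lambda_k$. For any nonnegative vector of masses $\nu$ under which message $m$ is sent, the Bayes wage is

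$$\beta_m(\nu)=\max\left\{0,\ \frac{\sum_{k,a}\nu(k,a)M_a(m)\theta_k}{\sum_{k,a}\nu(k,a)M_a(m)}\right\}.$$

A wage schedule $w$ assigns each message a wage in $[v_1,\theta_K]$. Let $w(a)=\sum_mM_a(m)w_m$, and let

$$U_k=\max_a\{w(a)-f_a-c_k(e_a)\}.$$

The pair $(k,a)$ is *optimal* if $a$ attains this maximum. We call $(\nu,w)$ an *equilibrium* if $\nu$ is supported on optimal pairs and $w_m=\beta_m(\nu)$ at every sent message.

With noise, an unexpected message may come from several options, so D1 cannot be applied message by message. We use trembles instead. A *tremble* is a sequence of nonnegative mass vectors $\xi^t\to0$, each placing positive mass on every school option. It is *optimistic* if $\xi^t$ places a common mass $\tau_t$ of type $K$ on each school option, and nothing else.

**Definition 1.** An equilibrium $(\nu,w)$ *withstands* a tremble if, along a subsequence, there are nonnegative vectors $\nu^t\to\nu$, supported on its optimal pairs, such that $\beta(\nu^t+\xi^t)\to w$. It is *refined* if it withstands some optimistic tremble. A behavior $\nu$ is *stable* if, for every tremble, some equilibrium $(\nu,w)$ withstands it.

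In a refined equilibrium, firms take a favorable view of an unexpected message unless students who are willing to send it dilute it. Stability is more demanding: a stable behavior is part of a refined equilibrium. If every message is sent, an equilibrium behavior is stable, since we may take $\nu^t=\nu$.

**Theorem 1 (Existence and Relation to D1).** *Every policy profile has a refined equilibrium. If all policies are deterministic, the following sets coincide: the behaviors of refined equilibria, the stable behaviors, and the behaviors of equilibria satisfying CNPV's extended D1 criterion.*

**Definition 2.** A *refined perfect Bayesian equilibrium* (RPBE) consists of a policy profile and a refined equilibrium after every profile, such that no school gains by deviating. It is *$\varepsilon$-robust* if no deviation raises the deviator's profit by more than $\varepsilon$ in any refined equilibrium that follows it. A vector $U\in\mathbb R^K$ is *competitive* if it is a limit of student payoffs in $\varepsilon$-robust RPBEs as $\varepsilon\to0$.

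CNPV also impose a minimality condition that serves to discard unsent messages. We omit it; the equilibria of Theorem 2 have no unsent messages.

### 2.2. Welfare

Welfare is the sum of student payoffs and school profits. Its maximum is $\sum_k\lambda_kv_k$.

An *experiment* assigns each type $k$ a finite lottery $\sigma_k$ over messages. Its *wage profile* $W\in\mathbb R^K$ lists each type's expected Bayes wage. Let $\mathcal W$ be the set of wage profiles. A profile is *undominated* if no other element of $\mathcal W$ is weakly larger in every coordinate. In the sorting case all profiles have mean $\mathbb E\theta$, so all are undominated.

For a nondecreasing $r\in\mathbb R^K$, define the *least-cost* efforts and payoffs by $\hat e_1(r)=0$, $u_1(r)=r_1$, and

$$c_{k-1}(\hat e_k(r))=r_k-u_{k-1}(r),\qquad u_k(r)=r_k-c_k(\hat e_k(r)).\tag{1}$$

Thus type $k$ earns $r_k$ and works just hard enough to deter type $k-1$. The Riley outcome has efforts $e^R_k=\hat e_k(v)$ and payoffs $u(v)$.

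## 3. Monopoly

CNPV's monopoly benchmark carries over, by essentially their argument.

**Proposition 1 (Monopoly).** *If $n=1$, an RPBE exists, and in every RPBE the school earns $\sum_k\lambda_kv_k$.*

*Proof.* Let $b$ be the lowest type with positive productivity, and let $\bar\theta=\mathbb E[\theta\mid\theta>0]$. One option with zero effort and fee $\bar\theta$, taken by exactly the types $k\ge b$, earns the maximum welfare. With Theorem 1, this gives an RPBE.

Now consider a single option with small effort $e>0$ and fee $\bar\theta-c_b(e)-\gamma$, where $\gamma>0$ is small. Suppose some students of type $b$ stay out in a refined equilibrium. Then no lower type enrolls. If anyone enrolls, so do all higher types, and the wage is at least $\bar\theta$. If nobody enrolls, the option can be optimal only for type $K$, and the refinement makes the wage $\theta_K$. Either way type $b$ strictly prefers to enroll, a contradiction. Hence all types $k\ge b$ enroll. Letting $e,\gamma\to0$ gives the result. ∎

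## 4. Competition

From now on $n\ge2$. We begin by showing why the robustness requirement is needed.

**Proposition 2 (Indeterminacy).** *Take any equilibrium of any policy profile with $U_1\ge v_1$. Some symmetric RPBE has the same student payoffs and the same total profit. Its behavior is stable on path and after every unilateral deviation.*

With noise and menus, any number of schools can therefore attain maximum welfare exactly. In the sorting case they can offer free pooling. In the screening case they can share the monopoly profit. In these equilibria, however, a deviator fails only because students coordinate against it. The next result does not rely on such coordination.

**Theorem 2 (Robust Implementation).** *Let $W\in\mathcal W$ be nondecreasing and undominated, and let $\varepsilon>0$. There is a simple policy $p$ with zero fee and the following properties.*

*(i) There is an RPBE in which all schools offer $p$, every message is sent, and student payoffs are within $\varepsilon$ of $u(W)$. Behavior is stable on path and after every unilateral deviation.*

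*(ii) Suppose at least one school offers $p$, while the others offer anything. In every refined equilibrium, total profit is at most $\varepsilon$, and student payoffs are within $\varepsilon$ of either $u(W)$ or $u(v)$.*

*In particular, the RPBE in (i) is $\varepsilon$-robust.*

Note that we construct stable behavior, but deter deviations across the larger class of refined equilibria. The proof, in Appendix C, has three ideas.

*Sensors detect any change in payoffs.* Almost all students take courses that implement $W$. A few take *sensors*: options on a fine grid of efforts, each barely acceptable to one type. Sensors are paid through lotteries over two anchor messages. If all sensors remain optimal for someone, the top type's indifference fixes the anchor wages. The sensors then fix every type's payoff.

*Each sensor keeps one ladder jammed.* A sensor taken by the weakest students sends its ladder's honors directly. A sensor taken by stronger students cannot do this, because the honors would become valuable. Instead it raises the wage of a message that it shares with a *relay* option. This premium draws weak students to the relay, and the relay jams the ladder. Two neighboring options ensure that the relay cannot attract a significant mass without the premium, whichever types might take it.

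*An unjammed ladder eliminates profit.* Firms attribute each of its honors to the types most willing to earn it. Every student's wage net of fees is then close to her productivity.

A converse follows by letting a school copy the market and charge for any slack.

**Theorem 3 (Competitive Payoffs).**

*(i) If $W\in\mathcal W$ is nondecreasing and undominated, then $u(W)$ is competitive.*

*(ii) Every competitive vector equals $u(W)$ for a nondecreasing $W\in\mathcal W$ that no element of $\mathcal W$ exceeds in every coordinate. Total profit vanishes along any approximating sequence. If $K=2$, then $W$ is undominated.*

*(iii) In the sorting case, the competitive vectors are exactly the vectors $u(W)$ with*

$$W_1\le\dots\le W_K,\qquad \sum_{j\ge k}\lambda_jW_j\le\sum_{j\ge k}\lambda_j\theta_j\ \text{ for all }k,\text{ with equality at }k=1.\tag{2}$$

The characterization is exact for sorting with any number of types, and for both of CNPV's two-type cases. It does not depend on $n$.

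## 5. Welfare Comparison

Competition always transfers the surplus to students. Whether it must also destroy surplus depends on what signaling is for.

**Corollary 1 (Second Welfare Theorem).** *In the sorting case, the student payoffs in any equilibrium of any policy profile are weakly dominated by a competitive vector. Hence every Pareto efficient vector among these payoffs is competitive. In particular, so is the first best $(\mathbb E\theta,\dots,\mathbb E\theta)$.*

**Corollary 2 (Screening Is Wasteful).** *In the screening case, welfare is bounded away from its maximum on the set of competitive vectors.*

In the screening case, a monopolist uses its fee to keep unproductive students out. Robust competition removes the fee, so either effort takes its place or some of those students are hired.

The next result isolates the role of noise.

**Proposition 3 (Noise Is Necessary).** *Suppose $U$ is a limit of payoffs in $\varepsilon$-robust RPBEs, as $\varepsilon\to0$, whose equilibrium policies are deterministic. Then $U\ge u(v)$.*

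For example, let $\theta=(1,2)$, $\lambda_2=1/4$ and $c_k(e)=e/\theta_k$. The competitive vectors form the segment from the Riley payoffs $(1,\tfrac32)$ to the first best $(\tfrac54,\tfrac54)$. Deterministic policies can support only the Riley endpoint. Noisy policies support the whole segment, although strong students strictly prefer separation to every other point on it.

## 6. Discussion

Theorem 2(ii) requires only one school to offer $p$. A single public provider could therefore sustain nearly efficient pooling in the sorting case. No private entrant with a setup cost above $\varepsilon$ could break even in any refined equilibrium.

CNPV select the Riley outcome with an independence condition: students who avoid a school should not respond to its policy. Our equilibria violate this condition, but the response is forced by the refinement. If a rival posts a fine deterministic ladder at a small fee, every refined equilibrium is close to the Riley outcome (Appendix E).

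Our results have four limits.

First, Theorem 2 is not a unique implementation result. The equilibrium policies also admit the Riley outcome as a continuation.

Second, its equilibria are exact, but their robustness and their distance from the target are controlled only up to an arbitrary $\varepsilon>0$. Exact efficiency in Proposition 2 uses menus.

Third, the converse in Theorem 3 lets a deviator offer a menu. Restricting deviators to simple policies leaves Theorem 2 intact but could enlarge the competitive set. For screening with $K\ge3$, we do not determine which of the weakly but not strongly undominated profiles are competitive.

Fourth, types and policies are finite. The bound in Theorem 2(ii) applies the refinement only at the school offering $p$, so finiteness of rival policies matters only for the existence of the continuations.

## References

Attar, A., T. Mariotti and F. Salanié (2011). Nonexclusive competition in the market for lemons. *Econometrica* 79.

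Azevedo, E. and D. Gottlieb (2017). Perfect competition in markets with adverse selection. *Econometrica* 85.

Bagwell, K. (1995). Commitment and observability in games. *Games and Economic Behavior* 8.

Banks, J. and J. Sobel (1987). Equilibrium selection in signaling games. *Econometrica* 55.

Camboni, M., M. Niu, M. Pai and R. Vohra (2025). Signaling design. arXiv:2502.02328.

Cho, I.-K. and D. Kreps (1987). Signaling games and stable equilibria. *Quarterly Journal of Economics* 102.

Cho, I.-K. and J. Sobel (1990). Strategic stability and uniqueness in signaling games. *Journal of Economic Theory* 50.

Dilmé, F. (2024). Sequentially stable outcomes. *Econometrica* 92.

Doval, L. and A. Smolin (2024). Persuasion and welfare. *Journal of Political Economy* 132.

Dubey, P. and J. Geanakoplos (2002). Competitive pooling: Rothschild–Stiglitz reconsidered. *Quarterly Journal of Economics* 117.

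Han, S. (2007). Strongly robust equilibrium and competing-mechanism games. *Journal of Economic Theory* 137.

Kleiner, A., B. Moldovanu and P. Strack (2021). Extreme points and majorization: Economic applications. *Econometrica* 89.

Miyazaki, H. (1977). The rat race and internal labor markets. *Bell Journal of Economics* 8.

Netzer, N. and F. Scheuer (2014). A game theoretic foundation of competitive equilibria with adverse selection. *International Economic Review* 55.

Picard, P. (2014). Participating insurance contracts and the Rothschild–Stiglitz equilibrium puzzle. *Geneva Risk and Insurance Review* 39.

Riley, J. (1979). Informational equilibrium. *Econometrica* 47.

Rothschild, M. and J. Stiglitz (1976). Equilibrium in competitive insurance markets. *Quarterly Journal of Economics* 90.

Saeedi, M. and A. Shourideh (2020). Optimal rating design under moral hazard. arXiv:2008.09529.

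Spence, M. (1973). Job market signaling. *Quarterly Journal of Economics* 87.

Whitmeyer, M. (2026). Labels. arXiv:2606.26064.

Wilson, C. (1977). A model of insurance markets with incomplete information. *Journal of Economic Theory* 16.

Yamashita, T. (2010). Mechanism games with multiple principals and three or more agents. *Econometrica* 78.

## Appendix A. Preliminaries and Proof of Theorem 1

### A.1. Envelopes and wage profiles

The *envelope* of a payoff vector $U$ is

$$\rho(e)=\min_k\{U_k+c_k(e)\}.$$

Types attaining the minimum are *marginal* at $e$. The envelope is continuous, strictly increasing and unbounded. Single crossing gives, for $e<e'$,

$$c_K(e')-c_K(e)\le\rho(e')-\rho(e)\le c_1(e')-c_1(e).\tag{3}$$

It also implies that every type marginal at $e'$ is at least as high as every type marginal at $e$.

In an equilibrium, $w(a)-f_a\le\rho(e_a)$ for every option. Equality holds exactly when $a$ is optimal for some type, and then $a$ is optimal for exactly the types marginal at $e_a$.

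The set $\mathcal W$ is compact and convex. Indeed, for a posterior $\pi$ put $g_k(\pi)=(\pi_k/\lambda_k)\max\{0,\pi\cdot\theta\}$. Then $\mathcal W$ is the section at $\pi=\lambda$ of the convex hull of the graph of $g$. By Jensen's inequality, $v$ maximizes $\sum_k\lambda_kW_k$ over $\mathcal W$, so $v$ is undominated.

**Lemma 1.** *(a) On nondecreasing vectors, $u$ is continuous and monotone. Moreover, $u_k(r)$ depends only on $r_1,\dots,r_k$ and is strictly increasing in $r_k$.*

*(b) If $U=u(r)$, then $\rho(\hat e_k(r))=r_k$. Type $k$ is marginal at $e$ if and only if $r_k\le\rho(e)\le r_{k+1}$, where $r_{K+1}=\infty$.*

*(c) In any equilibrium, $U=u(r)$ for a nondecreasing $r$, and every option $a$ taken by type $k$ has $w(a)-f_a\ge r_k$. There is $W'\in\mathcal W$ with $W'\ge r$ such that total profit is at most $\sum_k\lambda_k(W'_k-r_k)$.*

*Proof.* By (1), the efforts $\hat e_k$ are nondecreasing and

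$$u_k=r_k-c_k(\hat e_k)=u_{k-1}+D_k(\hat e_k).$$

Effort $\hat e_k$ increases in $r_k$ and decreases in $u_{k-1}$. The two expressions then show that $u_k$ increases in both, which gives (a).

Next, $u_k+c_k(e)\le u_{k-1}+c_{k-1}(e)$ if and only if $e\ge\hat e_k$. So type $k$ is marginal exactly on $[\hat e_k,\hat e_{k+1}]$, which gives (b).

For (c), let $e$ and $e'$ be any efforts chosen by types $k-1$ and $k$. Incentive compatibility gives $D_k(e)\le U_k-U_{k-1}\le D_k(e')$. Define $\hat e_k\in[e,e']$ by $D_k(\hat e_k)=U_k-U_{k-1}$, put $\hat e_1=0$, and let $r_k=U_k+c_k(\hat e_k)$. Then $r$ is nondecreasing and (1) holds. Type $k$'s net wage is $U_k+c_k(e')\ge r_k$. Finally, let $W'$ be the profile of the experiment induced by the equilibrium, counting nonattendance as one more message. Type $k$'s expected gross wage is at most $W'_k$, and fees are gross wages less net wages. ∎

### A.2. Stability

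**Lemma 2.** *Let $U\ge0$ have envelope $\rho$. Let $\nu$ be a behavior under which, at Bayes wages, type $k$ obtains $U_k$ from every option it takes. Suppose each school option $a$ has a type $k(a)$, marginal at $e_a$, such that*

$$\sum_{m\text{ sent}}M_a(m)\beta_m(\nu)+\sum_{m\text{ unsent}}M_a(m)\,v_{k(a)}\le\rho(e_a)+f_a.\tag{4}$$

*Then $\nu$ is stable.*

*Proof.* Fix a term $\xi$ of a tremble, and write its total mass as $s^2$. Let $X=\{x\ge0:\sum_ax_a\le s\}$, where $x_a$ is a mass of type $k(a)$ on school option $a$. Define $w_m(x)=\beta_m(\nu)$ at sent messages and $w_m(x)=\beta_m(x+\xi)$ at unsent ones. The gains

$$h_a(x)=\sum_mM_a(m)w_m(x)-f_a-\rho(e_a)$$

are continuous in $x$. By Kakutani's theorem, some $x\in X$ maximizes $x'\cdot h(x)$ over $x'\in X$. Put $\gamma=\max\{0,\max_ah_a(x)\}$. Then $x\cdot h(x)=s\gamma$, and $h_a(x)=\gamma$ whenever $x_a>0$.

At an unsent message $m$, Bayes' rule gives

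$$\sum_ax_aM_a(m)\,[w_m(x)-v_{k(a)}]\le\theta_K\sum_{k,a}\xi(k,a)M_a(m).$$

Summing over unsent $m$ and using (4) yields $x\cdot h(x)\le\theta_Ks^2$. Hence $\gamma\le\theta_Ks$.

Do this for each $\xi^t$. Pass to a subsequence along which $x^t$ has constant support and the wages converge to some $w$. Under $w$, all gains are nonpositive, and they vanish on that support. So $(\nu,w)$ is an equilibrium with payoffs $U$, and $\nu^t=\nu+x^t$ meets Definition 1. ∎

Let $\rho^R$ be the envelope of $u(v)$. By Lemma 1(b), a type $k$ that is marginal for $\rho^R$ at $e$ has $v_k\le\rho^R(e)$, strictly unless $e=e^R_k$.

**Lemma 3.** *Suppose one school offers a free option at each distinct Riley effort, including zero. Each of these sends a single message, and these messages are distinct. Suppose every other option $a$ of that school sends the messages of the positive Riley efforts with total probability at most*

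$$[\rho^R(e_a)+f_a-v_{k(a)}]/\theta_K,$$

*where $k(a)$ is marginal for $\rho^R$ at $e_a$. Then, whatever the other schools offer, it is stable for each type $k$ to take that school's option at $e_k^R$.*

*Proof.* Under this behavior, type $k$ earns $v_k$ and obtains $u_k(v)$. The options taken satisfy (4) with equality. The zero-effort message has wage $v_1$. So for any other option of that school, the left side of (4) is at most $v_{k(a)}$ plus $\theta_K$ times the probability in the statement. At the other schools it equals $v_{k(a)}$, for any marginal $k(a)$. Apply Lemma 2. ∎

### A.3. Proof of Theorem 1

Fix an optimistic tremble. For each $t$, the map $\nu\mapsto\beta(\nu+\xi^t)$ is continuous. Kakutani's theorem gives a behavior $\nu^t$ supported on pairs that are optimal under $w^t=\beta(\nu^t+\xi^t)$. Pass to a subsequence with constant support along which $(\nu^t,w^t)\to(\nu,w)$. Every pair in that support is optimal under $w$. Hence $(\nu,w)$ is a refined equilibrium.

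Now let $a$ be an option that sends a message $m$ for sure, and suppose no other option sends $m$. Let $i(a)$ be the lowest type marginal at $e_a$. In a refined equilibrium, the senders of $m$ under $\nu^t+\xi^t$ are marginal types and type $K$. So $w_m\ge v_{i(a)}$, and

$$v_{i(a)}\le\rho(e_a)+f_a.\tag{5}$$

Suppose all policies are deterministic. By Lemma 2, an equilibrium behavior is stable if (5) holds at every unused option. So (5) characterizes both refined and stable behavior.

CNPV's criterion concentrates the belief at an unused option on the marginal types when $\rho(e_a)+f_a<\theta_K$. Otherwise it imposes no restriction, and (5) is automatic. Thus the criterion implies (5). Conversely, under (5), attributing each unused option to $i(a)$ supports the behavior and satisfies the criterion. ∎

## Appendix B. Proof of Proposition 2

For messages $A,F$ and $x\in[v_1,\theta_K]$, let $\Lambda(x)$ be the lottery that sends $A$ with probability $(x-v_1)/(\theta_K-v_1)$ and $F$ otherwise. It pays $x$ on average if $w_A=\theta_K$ and $w_F=v_1$.

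Let $\nu$ be the given behavior, with payoffs $U$ and envelope $\rho$. Note that $v_1\le U_1<\theta_K$. Each school offers a copy of every option used under $\nu$, and receives a $1/n$ share of its students. Using new messages, it adds:

- a free option with effort $\rho^{-1}(\theta_K)$ that sends $A$;
- a free option at each distinct Riley effort, each with its own message;
- an option with zero effort and fee $f>0$, which draws from $\Lambda(x)$ with probability $1-\delta$ and sends a uniformly chosen Riley message with probability $\delta>0$.

Choose $f$ and $\delta$ small, with $\delta\theta_K\le f$. Choose $x\in(v_1,\theta_K)$ so that $(1-\delta)x+\delta v_1-f=U_1$.

Let firms pay $\theta_K$ for $A$, and $v_1$ for $F$ and for the Riley messages. No added option beats the envelope, so this is an equilibrium with payoffs $U$. By Lemma 1, the first added option is optimal for type $K$ and the last is optimal for type 1.

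Given a tremble term of total mass $s$, add at each school a mass $s^{1/3}$ of type $K$ to the first option and a mass $s^{2/3}$ of type 1 to the last. The Bayes wages converge to the stated ones. So the behavior is stable.

After a unilateral deviation, Lemma 3 applies at a school that has not deviated, because $\delta\theta_K\le f$. The deviator then attracts nobody. At all other profiles, use Theorem 1. ∎

## Appendix C. Proof of Theorem 2

Write $B=\theta_K-\theta_1$. Parameters are chosen in the order in which they appear.

**Step 1:** *A tolerance $\eta$.*

There is $\eta>0$ with the following property. Let $Z\in\{W,v\}$, let $r'$ be nondecreasing, and let $W'\in\mathcal W$. Then

$$Z_k-3\eta\le r'_k\le W'_k\ \ \forall k\quad\Longrightarrow\quad\sum_k\lambda_k(W'_k-r'_k)\le\varepsilon\ \text{ and }\ \|u(r')-u(Z)\|_\infty\le\varepsilon.\tag{6}$$

Indeed, as $\eta\to0$, any limit point satisfies $Z\le r'\le W'\in\mathcal W$. Since $Z$ is undominated, $r'=W'=Z$ in the limit. Compactness and continuity of $u$ give (6).

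**Step 2:** *The target payoffs and the grid.*

Consider a pass–fail experiment that type $K$ passes for sure, and that the other types pass with small, positive, strictly increasing probabilities. Its wage profile is strictly increasing and lies in $(v_1,\theta_K)^K$. Mixing it with $W$ gives an experiment $\sigma$ whose profile $W^\circ$ has these two properties and is as close to $W$ as we wish.

Choose $W^\circ$, and then $r$, so that

$$v_1<r_1<W^\circ_1<r_2<W_2^\circ<\dots<r_K<W^\circ_K<\theta_K,$$

with $\|r-W\|_\infty<\eta$ and $\|u(r)-u(W)\|_\infty<\varepsilon$. Write $u_k=u_k(r)$ and $\hat e_k=\hat e_k(r)$. Let $\rho^*$ be the envelope of $u(r)$, and let $E$ be its inverse.

We can also ensure that none of $E(W^\circ_1),\dots,E(W^\circ_K),E(\theta_K)$ is a Riley effort. To see this, note that $c_k(E(W_k^\circ))=W^\circ_k-u_k$ and $c_K(E(\theta_K))=\theta_K-u_K$. By Lemma 1(a), it suffices to choose $r_1,r_2,\dots$ in turn, avoiding finitely many values each time.

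Choose $\kappa\in(0,\eta/2)$ so that, for $k\ge2$ and $e\le\hat e_k$,

$$D_k(\hat e_k)-D_k(e)\le5\kappa\quad\Longrightarrow\quad c_k(\hat e_k)-c_k(e)\le\eta.\tag{7}$$

Choose levels $r_1=x_0<x_1<\dots<x_N<\theta_K$ with gaps of at most $\kappa$. Require that every interval $(r_k,r_{k+1})$ contain a level and that $x_{N-1}>r_K$. Also choose $y_0,\dots,y_N\in(r_1,r_2)$. Take $x_1,\dots,x_N,y_0,\dots,y_N$ to be distinct from each other, from all $r_k$ and $W_k^\circ$, and from all $\rho^*(e^R_k)$.

For $\ell\geq 1$, let $k_\ell$ be the type with $x_\ell\in(r_{k_\ell},r_{k_\ell+1})$. Call $\ell$ *low* if $v_{k_\ell}=v_1$, and *high* otherwise.

**Step 3:** *The options that students take.*

All options are free. Introduce messages $A,F,G_\ell,H_\ell$, distinct from those of $\sigma$, and define $\Lambda$ as in Appendix B. For small $\mu>0$, assign students as follows.

| Option | Type | Mass | Lottery | Level |
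|---|---|---|---|---|
| Top anchor | $K$ | $\mu$ | $A$ | $\theta_K$ |
| Bottom anchor | $1$ | $\mu^2$ | $\Lambda(y_0)$ | $y_0$ |
| Sensor $S_\ell$, $1\le\ell\le N$ | $k_\ell$ | $\mu^3$ | $(1-\mu)\Lambda(x_\ell)+\mu H_\ell$ | $x_\ell$ |
| Relay $J_\ell$, $\ell$ high | $1$ | $\mu^4$ | $(1-3\mu)\Lambda(y_\ell)+\mu F+\mu G_\ell+\mu H_\ell$ | $y_\ell$ |
| Course $k$ | $k$ | the rest | $\sigma_k$ | $W^\circ_k$ |

Let $w^*$ denote the resulting Bayes wages. For every $\mu$, we have $w^*_{G_\ell}=v_1$ for high $\ell$ and $w^*_{H_\ell}=v_1$ for low $\ell$. As $\mu\to0$,

$$w^*_A\to\theta_K,\qquad w^*_F\to v_1,\qquad w^*_{H_\ell}\to v_{k_\ell}.$$

So each option's expected wage $w^*(a)$ tends to its level.

Give option $a$ the effort $e_a=E(w^*(a))$, which places it exactly on the envelope $\rho^*$. Write $e_\ell$ for the effort of $S_\ell$. Put

$$\Delta=x_N-x_{N-1},\qquad\zeta=\mu\theta_K+\max_\ell|w^*(S_\ell)-x_\ell|.$$

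Fix $\mu<1/3$ so small that:

(a) the efforts are strictly ordered as the levels are, none is a Riley effort, and each option's assigned type is marginal for $\rho^*$ at its effort;

(b) $w_F^*<r_1$, and $w^*_{G_\ell}+w^*_{H_\ell}>2w^*_F$ for every high $\ell$;

(c) $\zeta(1+4\theta_K/\Delta)\le\kappa$.

**Step 4:** *The options that nobody takes.*

Add a zero-effort option that sends $F$. For each high $\ell$, add two options:

$$J_\ell^-:\ (1-3\mu)\Lambda(y_\ell)+3\mu F,\qquad\qquad J^+_\ell:\ (1-3\mu)\Lambda(y_\ell)+3\mu G_\ell.$$

By (b), both pay strictly less than $J_\ell$ under $w^*$. Give $J^-_\ell$ an effort $e^-_\ell<e_{J_\ell}$ so close to $e_{J_\ell}$ that $w^*(J_\ell^-)<\rho^*(e_\ell^-)$. Let

$$d_\ell=c_K(e_{J_\ell})-c_K(e_\ell^-)>0.$$

Give $J_\ell^+$ an effort $e_\ell^+>e_{J_\ell}$ with $c_1(e^+_\ell)-c_1(e_{J_\ell})\le d_\ell/8$. Choose these efforts to differ from all others and from the Riley efforts.

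Let $\bar e$ solve $c_K(\bar e)=\theta_K$. For each $\ell=1,\dots,N$, add a *ladder*: finitely many options, called rungs, each sending its own new message. Require that for every $e\in[0,\bar e]$, each ladder have a rung at some effort $e'>e$ with $c_1(e')-c_1(e)\le\eta$. Let ladder 1 include all positive Riley efforts. Keep all efforts in the policy distinct.

The *key* of ladder $\ell$ is $S_\ell$ if $\ell$ is low, and $J_\ell$ if $\ell$ is high. In the key's lottery, remove probability $\delta$ from $H_\ell$ (if $\ell$ is low) or from $G_\ell$ (if $\ell$ is high). Spread it evenly over the rung messages of ladder $\ell$.

Let $C=\max_{\ell\text{ high}}32\mu B/d_\ell$. Choose $\delta\in(0,\mu)$ so that

$$\delta\theta_K\le d_\ell/8\ \text{ for all high }\ell,\qquad\delta CB\le\eta,\tag{8}$$

and so that the key of ladder 1 meets the probability bound in Lemma 3. That bound is positive because the key's effort is not a Riley effort.

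This completes the policy $p$. It is simple and has zero fee.

**Step 5:** *Part (i) holds.*

Let all schools offer $p$, each receiving a $1/n$ share of the assignment in Step 3. Moving probability $\delta$ leaves the wages $w^*$ unchanged, and gives every rung message the wage $v_1<r_1$. So every option taken lies on $\rho^*$ and is taken by a marginal type, while every other school option lies strictly below $\rho^*$. Also $u_k\ge r_1>0$ for all $k$.

This is therefore an equilibrium with payoffs $u(r)$. Every message is sent, so it is stable.

After a unilateral deviation, apply Lemma 3 at a school that still offers $p$. Its hypothesis holds because only the rungs themselves and the key of ladder 1 send the messages of the positive Riley efforts. The deviator attracts nobody. At all other profiles, use Theorem 1.

For the remaining steps, fix any profile in which some school offers $p$, and any refined equilibrium $(\nu,w)$. Let $\nu^t$ and $\tau_t$ be as in Definition 1. Let the payoffs be $U=u(r')$, with envelope $\rho$. All options and messages below belong to one school offering $p$.

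**Step 6:** *If some sensor $S_\ell$ is optimal for no type, then $r'_k\ge v_k-2\eta$ for all $k$.*

Let $z_t$ be the mass that $\nu^t$ places on the key of ladder $\ell$. We first show that

$$z_t\le C\tau_t\quad\text{for all large }t.\tag{9}$$

If the key is optimal for no type, then $z_t=0$. This covers every low $\ell$. So suppose that $\ell$ is high and that $J_\ell$ is optimal for some type. Drop the index $\ell$.

That type weakly prefers $J$ to both $J^-$ and $J^+$. Moving probability $\delta$ changes $w(J)$ by at most $\delta\theta_K$. Hence

$$\mu(w_G+w_H-2w_F)\ge d-\delta\theta_K,\qquad\mu(2w_G-w_F-w_H)\le d/8+\delta\theta_K.$$

Subtract twice the second inequality from the first and use (8). This gives

$$w_H-w_G\ge\frac{d}{8\mu}.\tag{10}$$

Take $t$ with $z_t>0$. Let $\bar\theta_t$ be the mean productivity of the students on $J$ under $\nu^t$. Under $\nu^t+\xi^t$, message $G$ comes from three groups: these students, tremblers of type $K$, and students on $J^+$. Since $J^+$ requires more effort than $J$, every type on $J^+$ is at least as high as every type on $J$. So the posterior mean at $G$ is at least $\bar\theta_t$.

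Message $H$ is sent only by $J$ and $S$, with probability $\mu$ each, and $\nu^t$ places no mass on $S$. Its posterior mean is therefore

$$\frac{z_t\bar\theta_t+2\tau_t\theta_K}{z_t+2\tau_t}\le\bar\theta_t+\frac{2\tau_tB}{z_t}.$$

Taking positive parts, the Bayes wage at $H$ exceeds that at $G$ by at most $2\tau_tB/z_t$. By (10), it exceeds it by at least $d/(16\mu)$ for large $t$. This proves (9).

Now fix $k$ and let $e=\hat e_k(r')$. Type $k$ is marginal at $e$. Also $e\le\bar e$, because $c_K(e)\le c_k(e)=r'_k-U_k\le\theta_K$. Take a rung of ladder $\ell$ at an effort $e'>e$ with $c_1(e')-c_1(e)\le\eta$. Let $L$ be its message.

Under $\nu^t$, only types of at least $k$ take this rung. The tremble adds a mass $\tau_t$ of type $K$ to it. The only senders of $L$ who may be below type $k$ come from the key, and by (9) their mass is at most $\delta C\tau_t$. So the posterior mean at $L$ is at least $\theta_k-\delta CB\ge\theta_k-\eta$. In the limit, $w_L\ge v_k-\eta$. By (3),

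$$r'_k=\rho(e)\ge\rho(e')-\eta\ge w_L-\eta\ge v_k-2\eta.$$

**Step 7:** *If every sensor is optimal for some type, then $r_k'\ge W_k-3\eta$ for all $k$.*

Now $\rho(e_\ell)=w(S_\ell)$ for every $\ell$. Put $s=(w_A-w_F)/(\theta_K-v_1)\le1$. Then

$$|\rho(e_\ell)-w_F-s(x_\ell-v_1)|\le\zeta,\qquad|\rho^*(e_\ell)-x_\ell|\le\zeta.$$

Type $K$ is marginal for $\rho^*$ at both $e_{N-1}$ and $e_N$. By (3),

$$s\Delta+2\zeta\ \ge\ \rho(e_N)-\rho(e_{N-1})\ \ge\ c_K(e_N)-c_K(e_{N-1})\ =\ \rho^*(e_N)-\rho^*(e_{N-1})\ \ge\ \Delta-2\zeta.$$

Hence

$$(\theta_K-w_A)+(w_F-v_1)=(1-s)(\theta_K-v_1)\le4\zeta\theta_K/\Delta.$$

Both terms on the left are nonnegative. By (c), it follows that $\rho(e_\ell)$ and $\rho^*(e_\ell)$ both lie within $\kappa$ of $x_\ell$, for every $\ell$.

This has two consequences. First, for each $k$, choose $\ell$ with $k_\ell=k$. Then

$$U_k\ge\rho(e_\ell)-c_k(e_\ell)\ge\rho^*(e_\ell)-c_k(e_\ell)-2\kappa=u_k-2\kappa.\tag{11}$$

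Second, for $e\le e_N$, let $\ell$ be the least index with $e\le e_\ell$. Then $\rho(e)\le x_\ell+\kappa$ and $\rho^*(e)\ge x_{\ell-1}-\kappa$. So

$$\rho(e)\le\rho^*(e)+3\kappa.\tag{12}$$

Fix $k$ and let $e=\hat e_k(r')$. By (11),

$$r'_k=\rho(e)=U_k+c_k(e)\ge u_k+c_k(e)-2\kappa.\tag{13}$$

If $e\ge\hat e_k$, this gives $r_k'\ge r_k-2\kappa$.

Otherwise $k\ge2$ and $e<\hat e_k<e_N$. Then (12) gives $\rho(e)\le u_{k-1}+c_{k-1}(e)+3\kappa$. Combine this with (13) and $u_k-u_{k-1}=D_k(\hat e_k)$ to obtain $D_k(\hat e_k)-D_k(e)\le5\kappa$. By (7) and (13), $r'_k\ge r_k-\eta-2\kappa$.

In both cases, $r_k'\ge r_k-2\eta\ge W_k-3\eta$.

**Step 8:** *Part (ii) holds.*

By Steps 6 and 7, there is $Z\in\{W,v\}$ with $r'_k\ge Z_k-3\eta$ for all $k$. Lemma 1(c) and (6) give both claims of part (ii). After a unilateral deviation, some school still offers $p$. So the RPBE of Step 5 is $\varepsilon$-robust. ∎

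## Appendix D. Proofs of Theorem 3 and the Corollaries

### D.1. Proof of Theorem 3

Part (i) follows from Theorem 2.

For (ii), take $\varepsilon_j$-robust RPBEs with $\varepsilon_j\to0$ and convergent payoffs $u(r^j)$. Define

$$\Gamma_j=\max\Big\{\sum_k\lambda_k(W'_k-r^j_k):\ W'\in\mathcal W,\ W'\ge r^j\Big\}.$$

Let $W^j$ be a maximizer, generated by the experiment $\sigma$. By Lemma 1(c), total profit is at most $\Gamma_j$. So some school earns at most $\Gamma_j/n$.

Let that school deviate to a menu of $K$ options. Option $k$ has effort $\hat e_k(r^j)$, fee $W^j_k-r^j_k$ and lottery $\sigma_k$. Let all students of type $k$ take option $k$, and keep the wages at the other schools unchanged. Option $k$ has net wage $r_k^j$ and lies on the original envelope. So this is an equilibrium with the same student payoffs, and the deviator earns $\Gamma_j$.

This equilibrium is refined. All of the deviator's messages are sent. At the other schools, take the sequences $\nu^t$ and $\tau_t$ that supported the original equilibrium and divide both by $t$. Their Bayes wages do not change, their masses vanish, and their pairs remain optimal.

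Robustness now gives $\Gamma_j\le\Gamma_j/n+\varepsilon_j$, so $\Gamma_j\le2\varepsilon_j$. Thus total profit vanishes and $W^j-r^j\to0$. Along a subsequence, $r^j$ converges to a nondecreasing $W\in\mathcal W$, and the limit payoffs are $u(W)$.

If some $W'\in\mathcal W$ exceeded $W$ in every coordinate, then $W'\ge r^j$ for large $j$. This would contradict $\Gamma_j\to0$.

Finally, let $K=2$ and suppose $W'\in\mathcal W$ dominates $W$. Then $W'_k=W_k$ for one $k$, and $W'$ is strictly larger in the other coordinate. If some element of $\mathcal W$ has a larger $k$th coordinate, mixing it with $W'$ exceeds $W$ in both coordinates, which we have excluded. Otherwise $r^j_k\le W^j_k\le W'_k$. Then $W'\ge r^j$ for large $j$, again contradicting $\Gamma_j\to0$.

For (iii), it remains to show that (2) describes the nondecreasing elements of $\mathcal W$. This is Proposition 1 of Saeedi and Shourideh (2020) and its converse; we include a short proof.

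A wage profile arises from $\theta$ by taking conditional expectations twice. It is thus a mean-preserving contraction of $\theta$, which gives the tail conditions in (2).

Conversely, (2) defines a polytope in a hyperplane of dimension $K-1$. Each $k\ge2$ contributes one monotonicity constraint and one tail constraint. If the tail constraint at $k$ binds, the adjacent tail constraints give $W_{k-1}\le\theta_{k-1}<\theta_k\le W_k$. So the two constraints at $k$ cannot both bind. A vertex has at least $K-1$ binding constraints, hence exactly one for each $k$. It is therefore the wage profile of a partition of the types into intervals. Convexity of $\mathcal W$ completes the proof. ∎

### D.2. Proof of Corollary 1

Let $U=u(r)$ be an equilibrium payoff vector. By Lemma 1(c), $r$ satisfies the tail inequalities in (2), possibly with slack at $k=1$. Choose $x\ge r_1$ so that $W_k=\max\{r_k,x\}$ has mean $\mathbb E\theta$. Let $h$ be the largest index with $r_h\le x$.

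For $k>h$, the tails of $W$ are those of $r$, so (2) holds at $k$. This and the equality of means imply $x\ge\mathbb E[\theta\mid\theta\le\theta_h]$. Hence $x\ge\mathbb E[\theta\mid\theta<\theta_k]$ for $2\le k\le h$, which is (2) at $k$.

So $u(W)$ is competitive, and $u(W)\ge U$ by Lemma 1(a). Moreover, $u(W)$ is itself an equilibrium payoff vector: let every school offer free options with efforts $\hat e_k(W)$ and the lotteries of an experiment generating $W$. A Pareto efficient $U$ must therefore equal $u(W)$. The constant profile $\mathbb E\theta$ gives the first best. ∎

### D.3. Proof of Corollary 2

By Theorem 3(ii), competitive vectors have zero profit and lie in the compact set $\{u(W):W\in\mathcal W\text{ nondecreasing}\}$. It suffices to show that no element of this set attains maximum welfare.

Attaining it requires zero effort, so $W$ must be constant and equal to $\sum_k\lambda_kv_k>0$. But $W_1>0$ means that type 1 is hired with positive probability. Since $\theta_1<0$, total wages are then below $\sum_k\lambda_kv_k$, a contradiction. ∎

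## Appendix E. Proof of Proposition 3

Take $\varepsilon_j$-robust RPBEs with deterministic policies, payoffs $U^j\to U$, and total profits $\Pi_j$. By Theorem 3(ii), $\Pi_j\to0$.

**Step 1:** *Schools other than school 1 offer options close to the Riley options.*

Let school 1 deviate to a deterministic ladder with fee

$$\phi_j=\sqrt{\varepsilon_j+\Pi_j}+1/j.$$

Choose its rungs so that every $e\in[0,\bar e]$ has a rung $e'>e$ with $c_1(e')-c_1(e)\le1/j$. Take any refined continuation, with payoffs $u(\tilde r^j)$. Applying (5) at such a rung above $\hat e_k(\tilde r^j)$, together with (3), gives

$$\tilde r_k^j\ge v_k-\phi_j-1/j.$$

Every type-$k$ student has net wage at least $\tilde r^j_k$, and total gross wages are at most $\sum_k\lambda_kv_k$. So $\tilde r^j\to v$. The population averages of fees, and of net wages in excess of $\tilde r_k^j$, also tend to zero.

By robustness, school 1 enrolls a mass of at most $(\varepsilon_j+\Pi_j)/\phi_j\to0$. If $v_k>0$, then $u_k(v)>0$, so all students of type $k$ enroll somewhere for large $j$. Some of them therefore take an option $a^j_k$ at another school, whose fee tends to zero and whose net wage tends to $v_k$. Its effort tends to $e_k^R$.

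**Step 2:** *These options guarantee the Riley payoffs.*

The options $a^j_k$ are also available on the equilibrium path. Let $\rho$ be the envelope of $U$. We show $U_k\ge u_k(v)$ by induction on $k$.

If $v_k=0$, then $u_k(v)=0$ and there is nothing to prove. Otherwise, apply (5) to $a^j_k$ on path, and pass to a subsequence along which the lowest marginal type is a constant $i$. In the limit, $i$ is marginal at $e^R_k$ and $\rho(e^R_k)\ge v_i$.

If $i\ge k$, then $\rho(e_k^R)\ge v_k$. If $i<k$, the induction hypothesis gives

$$\rho(e_k^R)=U_i+c_i(e^R_k)\ge u_i(v)+c_i(e_k^R)\ge\rho^R(e_k^R)=v_k.$$

In both cases, $U_k\ge\rho(e^R_k)-c_k(e^R_k)\ge u_k(v)$. ∎
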